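\documentclass[aps,prb,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\begin{document}

\title{Light scattering from an amplifying film with a weakly rough surface:
Peak shapes to all orders of multiple scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the enhanced backscattering peak of an amplifying or absorbing
film on a perfect conductor, for $s$-polarized light and a weakly rough
one-dimensional surface. All orders of multiple scattering are kept,
including those that localize the guided waves. For a film with one guided
mode the line shape is found exactly. When the roughness can reverse that
mode, the width is not linear in the imaginary part $\ve_2$ of the dielectric
constant: as the height diverges with increasing gain, the full width in wave
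number tends to $1.10$ inverse localization lengths. For any number of modes
we determine the critical gain and show that there are three types of
critical behavior. If the critical mode can be reversed and is coupled to
other modes, height and width stay finite up to the critical gain, beyond
which the mean intensity is infinite. The satellite peaks are symmetric about
positions that are independent of $\ve_2$ in this limit, and their widths are
obtained for two classes of power spectra.
\end{abstract}
\maketitle

\section{Introduction}

It has been known since the 1980s that a weakly rough surface supporting
surface or guided waves gives rise to enhanced backscattering~\cite{McGurn},
and it was later found that a film with several guided waves also produces
satellite peaks~\cite{PhysRep}. Gain increases the weight of long scattering
paths, and in volume disordered media it sharpens the backscattering
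peak~\cite{Wiersma}. For rough surfaces its effect was treated perturbatively
by Tutov {\it et al.}~\cite{Tutov}, measured by Gu and Peng~\cite{Gu}, and
simulated by Simonsen, Leskova, and Maradudin~\cite{SLM}. The simulations gave
a backscattering width linear in $\ve_2$, as expected for a Lorentzian whose
width is the sum of a term proportional to $\ve_2$ and a term due to the
roughness. They also showed a small displacement of the satellite peaks, whose
widths could not be measured reliably. The later studies of such films known
to us are again perturbative or numerical~\cite{Later}.

A linear law suggests that enough gain makes the peak arbitrarily narrow.
However, waves guided along a one-dimensional random surface undergo Anderson
localization when the roughness can reverse them. The localization length and
the length over which they leak into the vacuum are both of order
$\delta^{-2}$, where $\delta$ is the rms height. Therefore no small parameter
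selects the ladder and maximally crossed diagrams, even as $\delta\to0$.
A rounding of the peak by localization has been predicted for volume disorder
by approximate methods~\cite{Rounding}, but we know of no exact line shape for
a rough film.

In this work we take the limit of weak roughness without selecting diagrams.
We obtain the exact line shape of a single-mode film at every gain below the
critical one, with two-sided bounds on its width. For any number of modes, and
for any power spectrum with a single band, including the Gaussian and
West--O'Donnell forms, we determine the critical gain and decide whether the
width vanishes there. The linear law of Refs.~\cite{Tutov,SLM} is recovered
when the guided waves are uncoupled or strongly damped.

Several ingredients are borrowed. The reduction to coupled-mode equations is
standard for random waveguides, where backward waves are usually
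dropped~\cite{Marcuse,Open}. The recursion used for one mode is
Berezinskii's~\cite{Berezinskii} at imaginary frequency, the corresponding
statistics of absorbing layers are known~\cite{Klyatskin}, and the limiting
line shape turns out to be the Fourier transform of Gogolin's
distribution~\cite{Gogolin}. That rare resonances make the mean reflectance of
a single-channel amplifying layer infinite was shown by Freilikher, Pustilnik,
and Yurkevich~\cite{FPY}. What we add is the peak shape and the width law of
the film, and the classification for many modes with unequal gains and losses.
The reduction in Sec.~II is a leading-order asymptotic calculation: we give the
sizes of the neglected terms, but no rigorous error bound. No further
approximation is made after it.

\section{Scattering Theory}

\subsection{Scattering system}

A film with dielectric constant $\ve_1+i\ve_2$, $\ve_1>1$, fills
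$-d<x_3<\zeta(x)$, where $x\equiv x_1$. It has vacuum above it and a perfect
conductor below. Gain corresponds to $\ve_2<0$. On a segment of length $L$ the
profile $\zeta$ is a smooth, stationary, zero-mean Gaussian process with
\begin{equation}
\av{\zeta(x)\zeta(0)}=\delta^2\int\frac{dp}{2\pi}\,g(p)e^{ipx},
\qquad g(-p)=g(p),
\end{equation}
and outside this segment it vanishes. We write $k_0=\omega/c$ and
$v=(\ve_1-1)k_0^2$. The angles of incidence and scattering enter through
$k=k_0\sin\theta_0$ and $q=k_0\sin\theta_s$.

On the surface of the planar film the Green's function and the field produced
by a unit incident wave are
\begin{equation}
G(p)=\frac{1}{\alpha\cot\alpha d-i\alpha_0},\qquad T(k)=-2i\alpha_0(k)G(k),
\end{equation}
where $\alpha=(\ve_1k_0^2-p^2)^{1/2}$ and $\alpha_0=(k_0^2-p^2)^{1/2}$, with
${\rm Im}\,\alpha_0\ge0$. The poles $\pm q_m$, $m=1,\dots,N$, are the guided
modes, none of which is taken to be at cutoff. Let $\alpha_m=\alpha(q_m)$ and
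$\beta_m=(q_m^2-k_0^2)^{1/2}$. Normalizing the mode profiles gives
\begin{equation}
c_m^2=\frac{\alpha_m^2\beta_m}{vq_m(1+\beta_md)},\qquad
\kappa_m=\frac{k_0^2}{q_m}\left[1-\frac{\alpha_m^2}{v(1+\beta_md)}\right]>0 .
\end{equation}
Here $c_m^2$ is the residue of $G$ at $q_m$, and $\kappa_m\ve_2$ is the power
attenuation coefficient of the mode. A directed wave is labeled
$\mu=(m,\sigma)$, with $\sigma=\pm1$. Its wave number is $K_\mu=\sigma q_m$,
and its reverse is $\bar\mu=(m,-\sigma)$.

We assume that $g(p)>0$ on a single interval of $|p|$, and that this interval
contains all the $|K_\mu-k|$, so that the incident light excites every guided
wave. No relevant wave number is to lie on an edge of the band. We also assume
that the differences $K_\mu-K_\nu$, $\mu\ne\nu$, are distinct apart from the
identity $K_\mu-K_\nu=K_{\bar\nu}-K_{\bar\mu}$.

The limit considered is $\delta\to0$ with $\ve_2/\delta^2$ and $\delta^2L$
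fixed. Averages refer to the limiting distribution of the scattering
amplitude, and $L\to\infty$ is taken last. The order matters, because at fixed
$\delta$ exceptional profiles, whose probability vanishes in the limit, may
lase at a lower gain.

\subsection{Scattering equations}

The roughness is a perturbation equal to $v$ for $0<x_3<\zeta$ and to $-v$ for
$\zeta<x_3<0$. We split the planar Green's function into its pole part, which
on the surface is $i\sum_mc_m^2\exp[(iq_m-\kappa_m\ve_2/2)|x|]$, and a
remainder $G_r(p)$, which is bounded. The surface field then splits as
\begin{equation}
E(x,0)=T(k)e^{ikx}+\sum_\nu c_\nu a_\nu(x)e^{iK_\nu x}+E_r(x),
\end{equation}
where $E_r$ is the convolution of $G_r$ with $v\zeta E$ to lowest order. The
form of the pole part implies
\begin{equation}
\sigma_\mu a_\mu'+\tfrac12\kappa_\mu\ve_2a_\mu
=ivc_\mu e^{-iK_\mu x}\zeta(x)E(x,0)+O(\zeta^2).
\end{equation}
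No guided wave enters through the ends of the segment. A guided wave carries
the flux $|a_\mu|^2/2$, in units in which the incident flux per unit length is
$\alpha_0(k)$.

Since $G_r$ is bounded, $E_r$ can be eliminated by iteration in $\zeta$. Over
the length $L\sim\delta^{-2}$, terms of third and higher order in $\zeta$
contribute $O(\delta)$, up to logarithms. Terms of second order contribute
their mean, with fluctuations of order $\delta^2L^{1/2}=O(\delta)$. Only the
diagonal part of this mean is free of rapid oscillation. Because
${\rm Im}\,G_r=\alpha_0|G|^2$ for $|p|<k_0$ and vanishes otherwise, it gives
the net loss coefficient
\begin{equation}
\gamma_m=\gamma_m^{\rm rad}+\kappa_m\ve_2,\qquad
\gamma_m^{\rm rad}=\frac{v^2\delta^2c_m^2}{\pi}\int_{-k_0}^{k_0}dp\,
g(q_m-p)\,\alpha_0(p)|G(p)|^2 .
\label{gamma}
\end{equation}

In the terms of first order, $\xi_K(x)=e^{-iKx}\zeta(x)$ acts on the scale
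$\delta^{-2}$ as a Gaussian white noise~\cite{FGPS}, with
$\av{\xi_K(x)\xi_K^*(y)}=\delta^2g(K)\,\delta(x-y)$ and $\xi_{-K}=\xi_K^*$.
Noises with different $|K|$ are independent, and $\xi_K$ is circular for
$K\neq0$. Products with these noises are understood in the Stratonovich sense.
The remaining $O(\delta^2)$ effects are real shifts of the $q_m$, independent
of $\ve_2$ to this order, and we absorb them in the $q_m$.

The amplitudes $a_\mu$ are therefore generated by the outgoing Green's matrix
\begin{equation}
\left[\Sigma\frac{d}{dx}+\frac{\Gamma}{2}-iV(x)\right]\cG(x,y)=\delta(x-y),
\qquad V_{\mu\nu}=vc_\mu c_\nu\xi_{K_\mu-K_\nu},
\label{cm}
\end{equation}
where $\Sigma={\rm diag}(\sigma_\mu)$ and $\Gamma={\rm diag}(\gamma_\mu)$.
Away from the specular direction the scattering amplitude is
\begin{equation}
R(q|k)=G(q)T(k)\Big[v\!\int\! dx\,\xi_{q-k}
+iv^2\sum_{\mu\nu}c_\mu c_\nu\!\iint\! dx\,dy\,
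\xi_{q-K_\mu}(x)\cG_{\mu\nu}(x,y)\xi_{K_\nu-k}(y)\Big].
\label{R}
\end{equation}
We introduce the coupling rates and excitation strengths
\begin{equation}
b_{\mu\nu}=v^2\delta^2c_\mu^2c_\nu^2\,g(K_\mu-K_\nu),\qquad
w_\mu(p)=v^2\delta^2c_\mu^2\,g(K_\mu-p),
\end{equation}
and write $w_\mu$ for $w_\mu(k)$.

Three properties of Eq.~(\ref{cm}) will be used. Since
$V_{\mu\nu}=V_{\bar\nu\bar\mu}$, we have reciprocity,
$\cG_{\mu\nu}(x,y)=\cG_{\bar\nu\bar\mu}(y,x)$. Since $V$ and $-V^*$ are equally
distributed, so are $\cG$ and $\cG^*$. Since $V$ is Hermitian, a source-free
solution satisfies
\begin{equation}
J'=-a^\dagger\Gamma a,\qquad J=a^\dagger\Sigma a .
\label{flux}
\end{equation}

The peaks occur at $q+k=\Lambda+Q$, where $\Lambda=q_m-q_n$ and
$Q=O(\delta^2)$. We exclude the finitely many $k$, among them $k=0$, for which
two of the noises in Eqs.~(\ref{cm}) and (\ref{R}) then have accidentally
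equal $|K|$. The noises written explicitly in Eq.~(\ref{R}) are thus
independent of $\cG$, and Wick's theorem applies to them. Besides the direct
pairing there is only a crossed pairing, which arises because
$\xi_{q-K_\mu}=e^{-iQx}\xi_{K_{\nu'}-k}$ when $K_\mu+K_{\nu'}=\Lambda$. The
incoherent part of the mean differential reflection coefficient (DRC) is
$k_0\cos^2\theta_s/(2\pi L\cos\theta_0)$ times the variance of
$R$~\cite{PhysRep}. Hence
\begin{equation}
\Big\langle\frac{\partial R}{\partial\theta_s}\Big\rangle_{\rm incoh}
=\frac{2k_0^3}{\pi}\cos^2\theta_s\cos\theta_0\,|G(q)G(k)|^2
\left[v^2\delta^2g(q-k)+B+C_\Lambda(Q)\right],
\label{DRC}
\end{equation}
where, for $L\to\infty$,
\begin{align}
B&=\sum_{\mu\nu}w_\mu(q)\,w_\nu\int dx\,\av{|\cG_{\mu\nu}(x,0)|^2},\label{B}\\
C_\Lambda(Q)&={\sum}'\frac{c_\mu c_{\mu'}}{c_\nu c_{\nu'}}\,w_\nu w_{\nu'}
\int dx\,e^{-iQx}\av{\cG_{\mu\nu}(x,0)\cG^*_{\mu'\nu'}(0,x)} .\label{CL}
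\end{align}
The primed sum runs over $K_\mu+K_{\nu'}=K_\nu+K_{\mu'}=\Lambda$. For finite
$L$ the integrals are replaced by $L^{-1}\iint dx\,dy$. The averages in these
expressions are not factorized, so they contain every interference effect
among the guided waves.

\section{Results and discussions}

\subsection{Positions of the peaks and the critical gain}

For $\Lambda=0$, reciprocity turns Eq.~(\ref{CL}) into the shape of the
backscattering peak,
\begin{equation}
C(Q)=\sum_{\mu\nu}w_{\bar\mu}w_\nu\int dx\,\cos(Qx)\,\av{|\cG_{\mu\nu}(x,0)|^2}.
\label{C}
\end{equation}
Its maximum is at $Q=0$ for every $\ve_2$, and $C(0)$ equals the background
$B$ at $q=-k$. We denote its full width at half maximum by $W$; the angular
width is $W/(k_0\cos\theta_0)$.

For $\Lambda\ne0$, the sum in Eq.~(\ref{CL}) is real, since exchanging primed
and unprimed indices conjugates it. Each average in it is real, since $\cG$
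and $\cG^*$ are equally distributed. Thus $C_\Lambda(-Q)=C_\Lambda(Q)$, and
each satellite is symmetric about a point that does not depend on $\ve_2$.
A displacement such as that seen in Ref.~\cite{SLM} is of higher order in
$\delta$ than the width.

To state the main result, call two modes linked if $g(q_m-q_n)>0$ or
$g(q_m+q_n)>0$, and call a connected set of modes a {\em cluster}. The peak
(\ref{C}) is a sum of contributions from the clusters. A cluster is
{\em reflecting} if $g(2q_m)>0$ for one of its modes, and {\em one-way}
otherwise. A one-way cluster has no coupling at all between opposite
directions. Indeed, if $g(q_m+q_n)>0$ with $q_n<q_m$, then $2q_n$ lies between
two points of the band, $q_n$ and $q_m+q_n$.

To a reflecting cluster we assign the value
$\max_m(-\gamma_m^{\rm rad}/\kappa_m)$, at which its first mode becomes
lossless. To a one-way cluster we assign the $\ve_2$ at which the lowest
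eigenvalue of the matrix $M$ in Eq.~(\ref{M}) vanishes. Let $\ve_c$ be the
largest of these values. We assume that it is attained by one cluster only,
and, if that cluster is reflecting, by one mode $s$ only. Then the DRC
(\ref{DRC}) is finite for $\ve_2>\ve_c$, and as $\ve_2$ decreases to $\ve_c$
there are three possibilities.
\begin{itemize}
\item[(I)] The critical cluster is one-way. Then
$C(0)\propto(\ve_2-\ve_c)^{-1}$ and $W\propto\ve_2-\ve_c$.
\item[(II)] It is reflecting and consists of the mode $s$ alone. Then
$C(0)\propto(\ve_2-\ve_c)^{-1}$, but the peak tends to the universal shape
(\ref{F}), whose width is $W\approx1.10\,v^2\delta^2c_s^4g(2q_s)$.
\item[(III)] It is reflecting and contains other modes. Then $C(0)$ stays
bounded and $W$ stays bounded away from zero, up to and including
$\ve_2=\ve_c$.
\end{itemize}
In cases (II) and (III) the mean DRC in and around the backscattering
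direction is infinite for every $\ve_2<\ve_c$ and every $L>0$. We now
establish these statements, treating one cluster at a time. A noncritical
cluster makes a bounded contribution, which is negligible in the limits (I)
and (II).

\subsection{One-way clusters}

Here $\cG$ is the solution of an initial value problem. By It\^o's formula the
mean powers of the waves traveling to the right obey $P'=-MP$, where
\begin{equation}
M_{mm}=\gamma_m+\sum_{l\neq m}b_{ml},\qquad M_{mn}=-b_{mn}\quad(m\ne n),
\label{M}
\end{equation}
and $b_{mn}$ is the rate for waves of equal direction. These are the coupled
power equations of Ref.~\cite{Marcuse}. The waves traveling to the left
contribute equally to Eq.~(\ref{C}), so
\begin{equation}
C(Q)=2\sum_{mn}w_{m-}\left[\frac{M}{M^2+Q^2}\right]_{mn}w_{n+}.
\label{oneway}
\end{equation}
By the Perron--Frobenius theorem the lowest eigenvalue of $M$ is simple, and
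its unit eigenvector $e$ has positive components. The derivative of this
eigenvalue with respect to $\ve_2$ is $\sum_m\kappa_me_m^2>0$. Near $\ve_c$ its
Lorentzian dominates Eq.~(\ref{oneway}), which gives (I).

\subsection{A single reflecting mode}

Consider a cluster with one mode, as in every single-mode film. We drop the
mode index and write $b=v^2\delta^2c^4g(2q_m)$, which is the inverse
localization length of the intensity. Let $\gamma>0$. The noise $\xi_0$ is
removed by the substitution $a_\pm\to a_\pm\exp(\pm ivc^2\int^x\xi_0)$, which
leaves the distribution of $V_{+-}$ unchanged.

For the solution that is outgoing on the left, set $r=a_+/a_-$ and
$t(x)=a_-(0)/a_-(x)$. Equation~(\ref{cm}) gives
\begin{equation}
r'=-\gamma r+i(V_{+-}+V_{+-}^*r^2),\qquad t'=(-\gamma/2+iV_{+-}^*r)\,t .
\label{ric}
\end{equation}
The stationary moments $\rho_n=\av{|r|^{2n}}$ therefore satisfy
$bn(\rho_{n+1}-2\rho_n+\rho_{n-1})=2\gamma\rho_n$ for $n\ge1$. The only bounded
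solution with $\rho_0=1$ is
\begin{equation}
\rho_n=\tau\int_0^\infty du\,e^{-\tau u}\Big(\frac{u}{1+u}\Big)^n,\qquad
\tau=\frac{2\gamma}{b}.
\label{rho}
\end{equation}
An integration by parts verifies the recursion, and the difference of two
solutions is either zero or unbounded. Thus $u=|r|^2/(1-|r|^2)$ is
exponentially distributed with mean $1/\tau$.

Let $x>0$, and let $\tilde r$ be the reflection amplitude of the region to the
right of $x$. It is independent of $r$ and $t$, has the moments (\ref{rho}),
and has a uniformly distributed phase. Placing the source at $x$ and using
reciprocity, we find
\begin{equation}
\cG_{\sigma\sigma'}(x,0)=
\frac{\tilde r^{\,(1-\sigma)/2}\,r(0)^{(1-\sigma')/2}\,t(x)}{1-\tilde r\,r(x)} .
\label{Gsm}
\end{equation}
The average over the phase of $\tilde r$ leaves a series in $|\phi_n|^2$, where
$\phi_n=tr^n$. From Eq.~(\ref{ric}),
\begin{equation}
\phi_n'=-(n+\tfrac12)\gamma\phi_n+inV_{+-}\phi_{n-1}+i(n+1)V_{+-}^*\phi_{n+1}.
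\label{phi}
\end{equation}
It\^o's formula shows that $Z_n=\av{|r(0)|^{1-\sigma'}|\phi_n|^2}$ obeys
$Z'=-\cH Z$, with
\begin{equation}
(\cH f)_n=b\left[(n+1)^2(f_n-f_{n+1})+n^2(f_n-f_{n-1})\right]+(2n+1)\gamma f_n .
\label{H}
\end{equation}

The solution of $\cH f=0$ with $f_0=1$ is increasing, and hence not square
summable. The Jacobi matrix $\cH$ is therefore essentially self-adjoint.
Equation~(\ref{flux}) gives $\sum_n|\phi_n|^2\le1/(1-|r(0)|^2)$, which has a
finite mean, so $Z(x)=e^{-x\cH}Z(0)$. With $\rho^+_n=\rho_n$,
$\rho^-_n=\rho_{n+1}$, and $(f,f')=\sum_nf_nf'_n$, we obtain
\begin{equation}
\av{|\cG_{\sigma\sigma'}(x,0)|^2}=(\rho^\sigma,e^{-x\cH}\rho^{\sigma'}).
\label{semi}
\end{equation}
The values for $x<0$ follow by reciprocity.

Set $S=\rho^++\rho^-$ and $D=\rho^+-\rho^-$. The recursion for $\rho_n$ reads
$bn(D_{n-1}-D_n)=2\gamma\rho_n$. Substitution in Eq.~(\ref{H}) gives
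\begin{equation}
\cH D=\gamma S,\qquad
\gamma\,(S,\cH^{-1}S)=(S,D)=\sum_n(\rho_n^2-\rho_{n+1}^2)=1 .
\label{sum}
\end{equation}
Since $\cH\ge(2n+1)\gamma$, its spectrum is discrete,
$\gamma\le E_0<E_1<\cdots$. Let $S_j$ be the components of $S$ in the
eigenbasis, so that those of $D$ are $\gamma S_j/E_j$. Define
$w=(w_++w_-)/2$ and $\chi=(w_+-w_-)/(w_++w_-)$. Equations~(\ref{C}) and
(\ref{semi}) give $C=2w^2(S-\chi D,\,\cH(\cH^2+Q^2)^{-1}(S+\chi D))$, that is,
\begin{equation}
C(Q)=2w^2\sum_jS_j^2\left(1-\frac{\chi^2\gamma^2}{E_j^2}\right)
\frac{E_j}{E_j^2+Q^2}.
\label{exact}
\end{equation}
This is the exact line shape. It is a sum of Lorentzians with nonnegative
weights. For a West--O'Donnell spectrum~\cite{West} we have $\chi=0$, and
then the height is exactly $2w^2/\gamma$, whatever the value of $b$.

We next bound the width. Write $C(Q)/C(0)=\sum_j\pi_jE_j^2/(E_j^2+Q^2)$, with
$\sum_j\pi_j=1$. Since $E^2/(E^2+Q^2)\le E/(2Q)$, we have
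\begin{equation}
E_0\le W/2\le\sum_j\pi_jE_j .
\end{equation}
The quadratic form of $\cH$ is
$b\sum(n+1)^2(f_n-f_{n+1})^2+\gamma\sum(2n+1)f_n^2$. Hardy's inequality,
\begin{equation}
(f,f)=\sum_n(n+1)(f_n^2-f_{n+1}^2)
\le2(f,f)^{1/2}\Big[\sum_n(n+1)^2(f_n-f_{n+1})^2\Big]^{1/2},
\end{equation}
gives $E_0\ge\gamma+b/4$. Alternatively, keep only $n=0$ in the first sum of
the form, and replace $2n+1$ by $3$ for $n\ge1$ in the second. A $2\times2$
matrix then gives $E_0\ge2\gamma+b-(\gamma^2+b^2)^{1/2}\ge\gamma+b-b^2/(2\gamma)$.

For $\chi=0$, Eq.~(\ref{sum}) gives $\sum_j\pi_jE_j=\gamma(S,S)$. If $u$ and
$u'$ are independent copies of the variable in Eq.~(\ref{rho}), then
\begin{equation}
(S,S)=\Big\langle\frac{(1+2u)(1+2u')}{1+u+u'}\Big\rangle
\le\av{1+u+u'}=1+\frac b\gamma .
\end{equation}
Consequently
\begin{equation}
\gamma+\max\Big(\frac b4,\;b-\frac{b^2}{2\gamma}\Big)\le\frac W2\le\gamma+b .
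\label{bounds}
\end{equation}
The lower bound holds for every $\chi$. For $\chi\neq0$ each $\pi_j$ grows by
at most a factor $1/(1-\chi^2)$, so the upper bound becomes
$E_0+(\gamma+b-E_0)/(1-\chi^2)$.

For $\gamma\gg b$ it follows that $W=2(\gamma+b)+O(b^2/\gamma)$. This is the
linear law, now with a bound on its error. At the other extreme, the ladder
approximation replaces Eq.~(\ref{cm}) by the transport equations
$\pm I_\pm'=-(\gamma+b)I_\pm+bI_\mp$. For $\chi=0$ it gives
$W=2[\gamma(\gamma+2b)]^{1/2}$, which vanishes at $\ve_c$ and violates
Eq.~(\ref{bounds}) for $\gamma<b/24$.

Finally, let $\gamma\to0$. The term in $\chi$ drops out, because
$\gamma/E_j\le4\gamma/b$. Regard sequences as step functions of $y=\tau n$.
From Eq.~(\ref{rho}),
\begin{equation}
\rho_n=\int_0^\infty dz\,e^{-z}(1+\tau/z)^{-n}\;\longrightarrow\;
\rho(y)=2\sqrt y\,K_1(2\sqrt y).
\end{equation}
The convergence holds in $L^2(dy)$, since $\rho_n\le\min(1,1/\tau n)$. On
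smooth functions of compact support in $y>0$, the operator $\cH/b$ tends to
$h=-\partial_yy^2\partial_y+y$. In the variable $\ln y$ this is a
Schr\"odinger operator with the potential $\frac14+y$, so it is essentially
self-adjoint on those functions. Bounded continuous functions of $\cH/b$
therefore converge strongly to those of $h$~\cite{RS}, and
$\gamma C(Q)/2w^2\to2\int dy\,\rho\,h(h^2+Q^2/b^2)^{-1}\rho$.

The eigenfunctions of $h$ are $y^{-1/2}K_{i\eta}(2\sqrt y)$, with eigenvalues
$(1+\eta^2)/4$ and normalization $\pi^2\delta(\eta-\eta')/(\eta\sinh\pi\eta)$.
Their overlap with $\rho$ is~\cite{GR}
\begin{equation}
\int_0^\infty dz\,zK_1(z)K_{i\eta}(z)=\frac{\pi^2(1+\eta^2)}{8\cosh^2(\pi\eta/2)} .
\end{equation}
Hence $\gamma C(0)\to2w^2$ and
\begin{equation}
\frac{C(Q)}{C(0)}\longrightarrow\frac{\pi^2}{4}\int_0^\infty d\eta\,
\frac{\eta\sinh(\pi\eta/2)}{\cosh^3(\pi\eta/2)}\,
\frac{(1+\eta^2)^3}{(1+\eta^2)^2+16Q^2/b^2}.
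\label{F}
\end{equation}
This is the Fourier transform of Gogolin's mean density of a localized wave
packet~\cite{Gogolin}. The trapezoidal rule with step $1/4$ places the half
maximum at $4Q/b\approx2.21$, so that $W\to1.10\,b$. This establishes (II).
The linear law would extrapolate to $2b$, so $W$ is not a linear function of
$\ve_2$.

\subsection{Several coupled reflecting modes}

We now show that in case (III), for each $n\geq1$,
\begin{equation}
\av{\|\cG(x,0)\|^n}\le A_ne^{-|x|/\ell_n},
\label{decay}
\end{equation}
with constants that are uniform on bounded intervals of $\ve_2\ge\ve_c$. The
idea is that the roughness constantly converts the lossless mode into lossy
ones. Lengths are measured in units of $(k_0^3\delta^2)^{-1}$, and $A$ and
$A'$ denote positive constants that may change from line to line.

Let $F_j(x)$ be the transfer matrix of Eq.~(\ref{cm}) from $j$ to
$x\in[j,j+1]$. Let $\cN_j=\max_x(\|F_j\|+\|F_j^{-1}\|)$, and let $\Theta_j$ be
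the lowest eigenvalue of $\int_j^{j+1}F_j^\dagger\Gamma F_j\,dx$. The pairs
$(\cN_j,\Theta_j)$ are independent and identically distributed. As for any
linear stochastic equation with constant coefficients, $\cN_j$ has moments of
all orders.

We first show, by the method of Norris~\cite{Norris}, that the same is true of
$1/\Theta_j$. Take a source-free solution with $|a(0)|=1$, and let $z$ be the
part of $a$ that does not belong to the mode $s$. All components of $z$ have
$\gamma_m\ge\gamma_*>0$. The sum $b_*=\sum_{\mu\ne(s,\pm)}b_{\mu,(s,+)}$ is
positive, and it is unchanged when $(s,+)$ is replaced by $(s,-)$. It\^o's
formula therefore gives
\begin{equation}
d|z|^2\ge(b_*|a|^2-A|z|^2)\,dx+dX,
\end{equation}
where $X$ is a martingale whose quadratic variation grows at a rate at most
$A|z|^2|a|^2$. Multiply by $x(1-x)$ and integrate by parts over $[0,1]$. On the
event
\begin{equation}
\int_0^1|z|^2dx\le\epsilon,\qquad \cN_0\le\epsilon^{-1/8},
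\label{event}
\end{equation}
we have $\epsilon^{1/4}\le|a|^2\le\epsilon^{-1/4}$, and hence
$\int_0^1x(1-x)\,dX\le A\epsilon-b_*\epsilon^{1/4}/6$. The quadratic variation
of this integral is at most $A\epsilon^{3/4}$. By the exponential martingale
inequality, the event (\ref{event}) has probability at most
$\exp(-A'\epsilon^{-1/4})$ for small $\epsilon$.

Cover the unit sphere by a net of mesh $\epsilon^{5/4}/4$, which requires at
most $\epsilon^{-A}$ points. If $\cN_0\le\epsilon^{-1/8}$ and
$\Theta_0\le\gamma_*\epsilon/2$, then Eq.~(\ref{event}) holds with some point
of the net as $a(0)$. Thus
\begin{equation}
{\rm Prob}(\Theta_0\le\gamma_*\epsilon/2)\le
{\rm Prob}(\cN_0>\epsilon^{-1/8})+\epsilon^{-A}e^{-A'\epsilon^{-1/4}} .
\end{equation}
This is smaller than any power of $\epsilon$, as claimed. For a noncritical
reflecting cluster the claim is immediate, since
$\Theta_0\ge\min_m\gamma_m/\cN_0^2$.

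Now let $a$ be column $\nu$ of $\cG(x,0)$. By Eq.~(\ref{flux}) and the
outgoing conditions, $J\ge0$ for $x>0$ and $J\le0$ for $x<0$. Also
$J(j)-J(j+1)\ge\Theta_j|a(j)|^2\ge\Theta_jJ(j)$. It follows that
\begin{equation}
J(j+1)\le e^{-\Theta_j}J(j),\qquad |a(j)|^2\le J(j)/\Theta_j .
\end{equation}
At the source $a_\nu$ jumps by $\sigma_\nu$, so $J$ jumps by
$2\,{\rm Re}\,a_\nu(0^+)-\sigma_\nu$. Therefore
$\Theta_0|a(0^+)|^2\le2|a(0^+)|+1$, which implies $|a(0^+)|\le1+3/\Theta_0$.
For $j\le x\le j+1$ we arrive at
\begin{equation}
|a(x)|\le\cN_j\Theta_j^{-1/2}\Big(1+\frac3{\Theta_0}\Big)
\exp\Big(-\frac12\sum_{i=0}^{j-1}\Theta_i\Big).
\end{equation}
The moment bound on $1/\Theta_0$ keeps $\av{e^{-\Theta_0}}$ uniformly below
$1$. H\"older's inequality and independence then give Eq.~(\ref{decay}) for
$x>0$, and $x<0$ is symmetric. Lengthening the sample changes $a$ by
source-free waves entering through the old ends. The same estimate makes
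these exponentially small in the interior, so the limit $L\to\infty$ exists.

Equations~(\ref{decay}) and (\ref{C}) give $C(0)\le A$ and
$C(0)-C(Q)\le AQ^2$. The jump at the source gives $|a(0^+)|+|a(0^-)|\ge1$, and
the moment bound on $\cN_j$ then gives $C(0)\ge A'$. Hence $W$ is bounded away
from zero, which is (III).

\subsection{Beyond the critical gain}

Let the critical cluster be reflecting, let $\gamma_s<0$, and fix $L>0$. We
construct a lasing configuration, and then show that its neighborhood makes
the mean intensity infinite.

The first step is to build a mirror for the mode $s$ alone. Define
$Y_{\mu\nu}=\Sigma(e_{\mu\nu}+e_{\bar\nu\bar\mu})$, where the $e_{\mu\nu}$ are
matrix units. For each pair $\mu\neq\nu$ with $b_{\mu\nu}>0$, the noise
supplies the generators $i(zY_{\mu\nu}+z^*Y_{\nu\mu})$, with $z$ complex. For
distinct $\mu,\nu,\lambda$, direct multiplication gives
\begin{equation}
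[Y_{\mu\nu},Y_{\nu\lambda}]=\sigma_\nu(1+\delta_{\nu\bar\mu}+\delta_{\nu\bar\lambda})
Y_{\mu\lambda}.
\end{equation}
In a reflecting cluster a chain of couplings joins $\mu=(s,+)$ to $\bar\mu$.
The Lie algebra of the generators therefore contains
$i(zY_{\mu\bar\mu}+z^*Y_{\bar\mu\mu})$. Its exponential acts trivially on the
other modes, and on the mode $s$ it acts as the mirror
\begin{equation}
(1-|r|^2)^{-1/2}\begin{pmatrix}1&r\\ r^*&1\end{pmatrix},\qquad |r|<1 .
\end{equation}
We use Chow's theorem in the following form~\cite{Jurdjevic}. Every element of
the connected group generated by a family of matrices $X_i$ is a finite
product $\prod_le^{t_lX_{i_l}}$, whose derivative with respect to the $t_l$
spans the tangent space of the group. Any such mirror is thus produced, in the
limit of zero thickness, by a piecewise constant $V$.

Place mirrors $r_1$ and $r_2$ at the two ends of the sample, with $V=0$ between
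them. A nonzero outgoing solution exists if and only if the determinant
${\cal D}$ of the $(-,-)$ block of the transfer matrix vanishes. Here ${\cal D}$
is a nonzero multiple of $1+r_1r_2^*e^{-\gamma_sL}$. As $\gamma_s<0$, we can
choose $r_1r_2^*=-e^{\gamma_sL}$. Choose two linear combinations $z_1,z_2$ of
the $t_l$ that vary ${\rm Re}\,r_1$ and ${\rm Im}\,r_1$ to first order. Then
${\cal D}$ has winding number one on a small circle about ${\bf z}=0$. This
remains true for mirrors of small nonzero thickness. We have obtained bounded
admissible functions $V_0,V_1,V_2$ such that
${\cal D}[V_0+z_1V_1+z_2V_2]$ winds once on that circle.

By the support theorem~\cite{SV}, with positive probability the transfer
matrix of the random $V$ stays uniformly within any given distance of that of
$V_0$. In the interaction picture, the transfer matrix of $V+z_1V_1+z_2V_2$
solves an ordinary differential equation whose coefficients depend
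continuously on the transfer matrix of $V$. The winding number is therefore
still one, and with positive probability the plane $V+z_1V_1+z_2V_2$ contains
a lasing configuration.

Decompose the Gaussian noise as $V=V^\perp+z_1V_1+z_2V_2$, where ${\bf z}$ is
a nondegenerate Gaussian vector independent of $V^\perp$. For a set of
$V^\perp$ of positive probability there is a nonzero outgoing solution $\psi$
at some ${\bf z}^0$. At any other ${\bf z}$, Eq.~(\ref{cm}) gives
\begin{equation}
\psi=-i\,\cG_{\bf z}\sum_{l=1,2}(z_l-z_l^0)V_l\,\psi .
\end{equation}
The operator norm of $\cG_{\bf z}$ is thus at least
$A'/|{\bf z}-{\bf z}^0|$. The integral of $|{\bf z}-{\bf z}^0|^{-2}$ diverges
in two dimensions, and so
\begin{equation}
\sum_{\mu\nu}\iint dx\,dy\,\av{|\cG_{\mu\nu}(x,y)|^2}=\infty .
\end{equation}
Around the backscattering direction all the weights in Eq.~(\ref{B}) are
positive, so the mean DRC is infinite there. In particular, coupling to lossy
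modes does not postpone the divergence. The divergence is caused by rare
realizations, as in Ref.~\cite{FPY}, and would be cut off by gain saturation.

\subsection{Satellite widths, scattered energy, and examples}

The satellite at $\Lambda=q_m-q_n$ is exactly Lorentzian in two situations:
when all clusters are one-way, and when $m$ and $n$ are each a cluster by
themselves. In both, $\cG$ does not connect $\mu=(m,+)$ with $\nu=(n,-)$, and
Eq.~(\ref{CL}) involves only
$\av{\cG_{\mu\mu}(x,0)\cG^*_{\bar\nu\bar\nu}(x,0)}$.

In the first situation It\^o's equation for this average is closed. In the
second, the two factors are independent once the common phase noise $\xi_0$
has been extracted. By Eqs.~(\ref{Gsm}) and (\ref{phi}), each then has the
mean $\av{t}=e^{-(\gamma+b)x/2}$ for $x>0$. For $x<0$ each factor is
proportional to a reflection amplitude of uniform phase, and its mean
vanishes. In either situation the average is $\theta(x)e^{-\Delta x}$, and
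\begin{align}
C_\Lambda(Q)&=\frac{2w_\mu w_\nu\Delta}{\Delta^2+Q^2},\\
2\Delta&=\gamma_m+\gamma_n+\sum_{\lambda\ne\mu}b_{\mu\lambda}
+\sum_{\lambda\ne\nu}b_{\nu\lambda}+v^2\delta^2g(0)(c_m^2-c_n^2)^2 .
\label{sat}
\end{align}
The full width $2\Delta$ is linear in $\ve_2$, with slope $\kappa_m+\kappa_n$.
In the second situation this holds even though the backscattering width is
not linear.

When every cluster is a single mode, Eqs.~(\ref{semi}) and (\ref{sum}) give
$\sum_\mu\int dx\,\av{|\cG_{\mu\nu}(x,0)|^2}=1/\gamma_\nu$. Subtracting the
power absorbed from the guided waves, we find the total scattered energy to
order $\delta^2$,
\begin{equation}
{\cal U}={\cal U}_0-2\alpha_0(k)|G(k)|^2\sum_\nu
\frac{w_\nu\kappa_\nu\ve_2}{\gamma^{\rm rad}_\nu+\kappa_\nu\ve_2},
\end{equation}
where ${\cal U}_0$ is the reflectivity of the planar film. This rational
function takes the place of the cubic fit of Ref.~\cite{SLM}. It is unaffected
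by localization, and it is symmetric about ${\cal U}=1$ only to first order in
$\ve_2$.

The film of Ref.~\cite{SLM} has $\ve_1=2.6896$ and $d=500$~nm at a wavelength
of $632.8$~nm. This gives $q_1=1.547k_0$, $q_2=1.242k_0$, $\kappa_1=0.63k_0$,
and $\kappa_2=0.69k_0$. Its band, $0.86<|p|/k_0<1.97$, contains none of the
differences $K_\mu-K_\nu$. Hence $V=0$, and the film belongs to case (I). Our
formulas then hold at $k=0$ as well, because the additional pairing within
Eq.~(\ref{R}) is not random and affects only the coherent field. The
backscattering peak is a sum of two Lorentzians of full widths $2\gamma_1$ and
$2\gamma_2$, and the satellites have the full width $\gamma_1+\gamma_2$. The
linear behavior seen in the simulations is thus tied to a spectrum that cannot
reverse the guided waves at leading order.

By contrast, take the same material and wavelength with $d=200$~nm, and extend
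the band to $2.5k_0$. There is one mode, with $q_1=1.23k_0$ and $c_1^2=0.167$,
so the film belongs to case (II). Equation~(\ref{gamma}) gives
$\gamma^{\rm rad}\approx b/40$, and the ladder approximation violates
Eq.~(\ref{bounds}) even without gain. For $\delta=30$~nm the leading-order
formula gives $b\approx0.014k_0$. At small angles of incidence the peak then
keeps a width of about $0.9^\circ$ while its height diverges.

\section{Conclusions}

We have determined how gain changes the backscattering peak of a weakly rough
film when all multiple scattering of the guided waves is retained. For one
mode the line shape is Eq.~(\ref{exact}). Its width lies between the bounds
(\ref{bounds}), follows the known linear law at large net loss, and tends to
$1.10$ inverse localization lengths at the critical gain. For any number of
modes, gain can make the peak arbitrarily narrow if and only if the critical
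cluster cannot reverse its guided waves. If it can, the mean intensity becomes
infinite as soon as the gain of one mode exceeds its radiative loss, and this
happens abruptly when that mode is coupled to others. The satellites are
symmetric about positions that do not depend on the gain, and for two classes
of spectra their widths are given by Eq.~(\ref{sat}).

These results hold at leading order in the roughness, for linear gain, and
away from a finite set of angles of incidence. In case (III) we have bounded
the line shape but have not found it in closed form. In case (I), the
neglected couplings of order $\delta^4$ may limit the narrowing very close to
the critical gain.

\begin{thebibliography}{99}
\bibitem{McGurn} A. R. McGurn, A. A. Maradudin, and V. Celli, Phys. Rev. B
{\bf 31}, 4866 (1985).
\bibitem{PhysRep} V. Freilikher, E. Kanzieper, and A. A. Maradudin, Phys. Rep.
{\bf 288}, 127 (1997), and references therein.
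\bibitem{Wiersma} D. S. Wiersma, M. P. van Albada, and A. Lagendijk, Phys. Rev.
Lett. {\bf 75}, 1739 (1995).
\bibitem{Tutov} A. V. Tutov, A. A. Maradudin, T. A. Leskova, A. P. Mayer, and
J. A. S\'anchez-Gil, Phys. Rev. B {\bf 60}, 12692 (1999).
\bibitem{Gu} Z.-H. Gu and G. D. Peng, Opt. Lett. {\bf 25}, 375 (2000).
\bibitem{SLM} I. Simonsen, T. A. Leskova, and A. A. Maradudin,
arXiv:cond-mat/0008403; Phys. Rev. B {\bf 64}, 035425 (2001).
\bibitem{Later} A. Soubret, G. Berginc, and C. Bourrely,
arXiv:cond-mat/0009329; for a review see I. Simonsen, arXiv:cond-mat/0408017.
\bibitem{Rounding} B. A. van Tiggelen, A. Lagendijk, and D. S. Wiersma, Phys.
Rev. Lett. {\bf 84}, 4333 (2000); C. Tian, arXiv:0710.2729.
\bibitem{Marcuse} D. Marcuse, {\it Theory of Dielectric Optical Waveguides}
(Academic, New York, 1974).
\bibitem{Open} C. Gomez, arXiv:1110.3846; J. Garnier, arXiv:1906.06735.
\bibitem{Berezinskii} V. L. Berezinskii, Sov. Phys. JETP {\bf 38}, 620 (1974).
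\bibitem{Klyatskin} V. I. Klyatskin, {\it Stochastic Equations through the Eye
of the Physicist} (Elsevier, Amsterdam, 2005); V. Freilikher, M. Pustilnik,
and I. Yurkevich, Phys. Rev. Lett. {\bf 73}, 810 (1994).
\bibitem{Gogolin} A. A. Gogolin, Sov. Phys. JETP {\bf 44}, 1003 (1976).
\bibitem{FPY} V. Freilikher, M. Pustilnik, and I. Yurkevich, Phys. Rev. B
{\bf 56}, 5974 (1997); arXiv:cond-mat/9605090.
\bibitem{FGPS} J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. S{\o}lna,
{\it Wave Propagation and Time Reversal in Randomly Layered Media} (Springer,
New York, 2007), Chap.~6.
\bibitem{West} C. S. West and K. A. O'Donnell, J. Opt. Soc. Am. A {\bf 12}, 390
(1995).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics
I} (Academic, New York, 1980), Sec.~VIII.7.
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals,
Series, and Products} (Academic, New York, 1980), formula 6.576.4.
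\bibitem{Norris} J. Norris, in {\it S\'eminaire de Probabilit\'es XX}, Lecture
Notes in Mathematics Vol.~1204 (Springer, Berlin, 1986), p.~101.
\bibitem{Jurdjevic} V. Jurdjevic, {\it Geometric Control Theory} (Cambridge
University Press, Cambridge, 1997), Chaps.~2 and 3.
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, in {\it Proceedings of the
Sixth Berkeley Symposium on Mathematical Statistics and Probability}, Vol.~3
(University of California Press, Berkeley, 1972), p.~333.
\end{thebibliography}

\end{document}
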